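\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage, hyperref}

\title{The spectral halo at non-split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Per}{Per}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\QQ}{\mathbb{Q}}
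\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the spectral halo conjecture fails for the locally $L$-analytic eigencurve of a definite quaternion algebra whenever $L\neq\Qp$. Every irreducible component of the spectral curve stays irreducible over each boundary annulus. At a general weight $z$ near the boundary, each positive slope has the exact order $v(z)^{1/[L:\Qp]}$.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CM}, Coleman and Mazur asked whether the slope tends to zero when one follows a component of the eigencurve towards the boundary of weight space. Their question and the theorem of Buzzard and Kilford \cite{BK} led to the \emph{halo conjecture} \cite[Conjecture 1.2]{LWX}. Weight space is a finite union of open unit discs. The conjecture says that over a thin annulus $0<v(z)<\eps$ in such a disc, the spectral curve of $U_p$ breaks up into infinitely many pieces which are finite over the annulus, and that on each piece
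\begin{equation*}
 v(a_p)=\alpha\cdot v(z)
\end{equation*}
with a constant $\alpha$.

Liu, Wan and Xiao \cite{LWX} proved this for definite quaternion algebras over $\QQ$, and Diao and Yao \cite{DY} treated the Coleman--Mazur eigencurve. Over a totally real field $F$, Johansson and Newton \cite{JN} obtained a halo decomposition for the eigencurves on which the weight varies at a single prime $\frp\mid p$, and applied it to the parity conjecture. Ren and Zhao \cite{RZ} let all weights vary. Both papers assume that $p$ splits completely. For inert $p$, Birkbeck has computed many slopes and determined them in a $2$-adic example \cite{Bi1,Bi2}.

When $L:=F_\frp$ has degree $d>1$ over $\Qp$, one still gets an eigen\emph{curve} by working with locally $L$-analytic functions and weights. It is the definite counterpart of the families on Shimura curves studied by Kassaei \cite{Ka} and Brasca \cite{Br}. Its weight space is a character variety of the kind introduced by Schneider and Teitelbaum \cite{ST}, and over $\Cp$ it is again a finite union of open discs. The halo conjecture therefore makes sense word for word. To our knowledge it has not been decided for any $L\neq\Qp$.

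We show here that it is false for every $L\neq\Qp$ and every $p$, and we determine what happens instead (Theorems \ref{thm:main} and \ref{thm:slopes}). First, nothing breaks up: each irreducible component of the spectral curve remains irreducible over every boundary annulus. Second, a piece which is finite over an annulus and whose slopes tend to zero is ordinary. Third, the $n$-th slope does tend to zero at general weights, but if it is positive, its exact order is $v(z)^{1/d}$ and not $v(z)$.

The first two statements hold for any integral Fredholm series defined over a finite extension of $\Qp$. We use that a weight disc is the generic fiber of a formal group of height $d$, by Scholze--Weinstein \cite{SW} and Kings--Sprang \cite{KS}. Colovi\'c \cite{Co} recently determined the bounded functions on the Schneider--Teitelbaum variety by comparing averages over $p$-torsion points with traces in the cyclotomic tower. We carry his comparison over to annuli and combine it with a residue computation. For $d>1$ this forces every irreducible factor of a Fredholm series over an annulus to extend to the disc. For the third statement we read off from the trace formula that the Fredholm series is not a polynomial modulo $p$. The use of the trace formula to get non-vanishing modulo $p$ goes back, over $\QQ$, to Bergdall and Pollack \cite{BP}.

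\section{One-dimensional character varieties}

Let $v$ be the valuation on $\Cp$ with $v(p)=1$. We regard all rigid spaces over $\Cp$ and describe them by their $\Cp$-points. Let $K\subset\Cp$ be a finite extension of $\Qp$ with absolute Galois group $G_K$. Let $T$ be a free $\Zp$-module of rank $h\geq1$, and put $q:=p^h$. The continuous characters of $T$ form an open polydisc $\widehat T$. For $t\in T$ we write $[t]$ for the function $\kappa\mapsto\kappa(t)$ on $\widehat T$.

\begin{definition}
For an injective $\Zp$-linear map $\beta\colon T\to K$, we put
\[
 X:=\{\kappa\in\widehat T\mid \log\circ\kappa\in\Cp\cdot\beta\}.
\]
\end{definition}

This is a closed analytic subgroup of $\widehat T$, defined over $K$. It contains all characters of finite order.

\begin{example}
For $h=1$ we get $X=\widehat T$, the usual weight disc.
\end{example}

\begin{example}\label{ex:weight}
Let $L\subseteq K$ have degree $d$ over $\Qp$. Write $\sO_L^\times=\mu\times T$, where $\mu$ is the torsion subgroup, and take $\beta=\log$. Then $h=d$. The space of locally $L$-analytic characters of $\sO_L^\times$ is the disjoint union of the translates $\omega X$, where $\omega$ runs through the characters of $\mu$.
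\end{example}

\begin{theorem}[Scholze--Weinstein, Kings--Sprang]
The rigid group $X$ is the generic fiber of a formal group over $\sO_\Cp$ of dimension one and height $h$.
\end{theorem}
\begin{proof}
By \cite[Theorem 5.1]{KS}, which rests on \cite[Theorem 5.2.1]{SW}, $X$ is the generic fiber of a $p$-divisible group $\mathcal G$ with $T_p(\mathcal G^\vee)=T$ and rational Lie algebra $\Cp\beta$. The Tate module of the dual of the \'etale quotient of $\mathcal G$ is a submodule of $T$ on which $\beta$ vanishes. So $\mathcal G$ is connected.
\end{proof}

Fix a coordinate $Z$ on this formal group. It identifies $X$ with the open unit disc. For $\kappa\in X$ and rational $\eps>0$ we put
\[
 r(\kappa):=v(Z(\kappa)),\qquad \tau(\kappa):=\min_{t\in T}v(\kappa(t)-1),\qquad X_\eps:=\{\kappa\in X\mid r(\kappa)<\eps\}.
\]
Note that $v(Z(\kappa)-Z(\kappa'))=r(\kappa/\kappa')$. The series $[p](Z)$ has Weierstrass degree $q$. Hence there is a rational $r_0>0$ with
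\begin{equation}\label{eq:scale}
 r(\kappa^p)=q\,r(\kappa)\ \text{ if } r(\kappa)<r_0,\qquad r(\kappa^p)\geq q\,r_0\ \text{ otherwise.}
\end{equation}
The series $[p^m](Z)/Z$ has Weierstrass degree $q^m-1$ and constant term $p^m$, so
\begin{equation}\label{eq:different}
 \sum_{1\neq\xi\in X[p^m]}r(\xi)=m .
\end{equation}

The group $G_K$ acts on characters through their values, and on functions by $f^\sigma(\kappa):=\sigma f(\sigma^{-1}\kappa)$. The function $Z^\sigma$ is another coordinate on the disc which vanishes at $1$. Thus $r(\sigma\kappa)=r(\kappa)$, and $G_K$ acts on $\cO(X_\eps)$. We call $f\in\cO(X_\eps)$ \emph{defined over $K$} if it is fixed by $G_K$. This holds for the functions $[t]$, but in general not for $Z$.

\begin{lemma}\label{lem:radii}
We have $r(\kappa)\to0$ if and only if $\tau(\kappa)\to0$. For small $\eps$, the quotient $r/\tau^h$ is bounded above and below by positive constants on $X_\eps$.
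\end{lemma}
\begin{proof}
For rational $c>0$, the subsets $\{r\geq c\}$ and $\{\tau\geq c\}$ of $X$ are affinoid. By the maximum principle, $\tau$ has a positive lower bound on the first and $r$ has one on the second. This gives the first claim. Choose $\eps\leq r_0$ such that $\tau<1/(p-1)$ on $X_{q\eps}$. Then $r/\tau^h$ is bounded above and below on $\{\eps\leq r<q\eps\}$. On $X_\eps$ we have $\tau(\kappa^p)=p\,\tau(\kappa)$. By \eqref{eq:scale}, $r/\tau^h$ therefore takes the same value at $\kappa$ and at $\kappa^p$, and the second claim follows.
\end{proof}

\section{Bounded functions near the boundary}

In this section we prove an extension theorem for bounded functions on $X_\eps$. For $f=\sum_{n\in\ZZ}a_nZ^n\in\cO(X_\eps)$ and $0\leq r<\eps$ we put $v_r(f):=\inf_n(v(a_n)+nr)$.

\begin{definition}
We say that $f$ is \emph{bounded near the boundary} if $v_0(f)>-\infty$.
\end{definition}

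As an infimum of affine functions, $r\mapsto v_r(f)$ is concave and upper semicontinuous. Therefore
\begin{equation}\label{eq:v0}
 v_0(f)=\lim_{r\to0}v_r(f)=\liminf_{r(\kappa)\to0}v(f(\kappa)).
\end{equation}
Let $f\neq0$. At each $r>0$, the derivative of $r\mapsto v_r(f)$ jumps by the number of zeros $a$ of $f$ with $r(a)=r$. So if $f$ is bounded near the boundary and $r_1<\eps$, then
\begin{equation}\label{eq:blaschke}
 \sum_{f(a)=0,\ r(a)\leq r_1}r(a)<\infty .
\end{equation}
Here and below, zeros are counted with multiplicity. For $\kappa\in X_\eps$ with $r(\kappa)=r$, Weierstrass preparation gives
\begin{equation}\label{eq:value}
 v(f(\kappa))=v_r(f)+\sum_{f(a)=0,\ r(a)=r}\bigl(r(\kappa/a)-r\bigr).
\end{equation}

The following lemma says that $v_0$ can be computed on torsion points. For bounded functions on a Lubin--Tate disc, this is due to Berger \cite[Theorem D]{Be}, who extended a theorem of Fresnel and de Mathan. The restriction to the roots of a fixed $\zeta$ appears in \cite{Co}.

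\begin{lemma}\label{lem:torsion}
Let $0\neq f\in\cO(X_\eps)$ be bounded near the boundary, and let $1\neq\zeta\in X[p]$. For $m$ in an infinite set of positive integers, there are $\xi_m\in X$ with $\xi_m^{p^m}=\zeta$ and $v(f(\xi_m))\to v_0(f)$.
\end{lemma}
\begin{proof}
The set $\Xi_m:=\{\xi\mid\xi^{p^m}=\zeta\}$ has $q^m$ elements, and $\tau=1/(p^m(p-1))$ on it. By Lemma \ref{lem:radii} there are $c,c'>0$ such that $cq^{-m}\leq r\leq c'q^{-m}$ on $\Xi_m$ for large $m$. Fix $0<r_1<\eps$, and let $N_m$ be the number of zeros $a$ of $f$ with $cq^{-m}\leq r(a)\leq r_1$. By \eqref{eq:blaschke}, $\sum_mN_mq^{-m}$ converges. Hence $mN_mq^{-m}\to0$ along a subsequence, to which we restrict.

For each of these $N_m$ zeros $a$, choose a point $\xi_a\in\Xi_m$ closest to $a$. Then $r(\xi/a)\leq r(\xi/\xi_a)$ for all $\xi\in\Xi_m$, and \eqref{eq:different} gives
\[
 \sum_{\xi\in\Xi_m,\ \xi\neq\xi_a}r(\xi/a)\leq m .
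\]
Sum over $a$, and average over the points of $\Xi_m$ which differ from all $\xi_a$. We find $\xi_m\in\Xi_m$ with
\[
 \sum_a r(\xi_m/a)\leq\frac{mN_m}{q^m-N_m}.
\]
The right side tends to zero, so the lemma follows from \eqref{eq:value} and \eqref{eq:v0}.
\end{proof}

Assume now that $\mu_p\subset K$ and $\eps\leq r_0$. By \eqref{eq:scale}, the map $[p]\colon X_\eps\to X_{q\eps}$ is a finite \'etale Galois cover with group $X[p]$. For $f\in\cO(X_\eps)$ we can therefore define $\psi f\in\cO(X_{q\eps})$ by
\[
 (\psi f)(\kappa^p)=\frac1q\sum_{\zeta\in X[p]}f(\kappa\zeta).
\]
If $f$ is defined over $K$, then so is $\psi f$. The proof of the next proposition is the argument of \cite{Co}, applied on an annulus.

\begin{proposition}\label{prop:psi}
If $f$ is defined over $K$ and bounded near the boundary, then $v_0(\psi f)\geq v_0(f)$.
\end{proposition}
\begin{proof}
For $1\neq\zeta\in X[p]$ put $(E_\zeta f)(\kappa):=\frac1p\sum_{j=0}^{p-1}f(\kappa\zeta^j)$. This function is again defined over $K$ and bounded near the boundary. If $\zeta_1,\dots,\zeta_h$ is a basis of $X[p]$, then $(\psi f)\circ[p]=E_{\zeta_1}\cdots E_{\zeta_h}f$. By \eqref{eq:v0}, composition with $[p]$ preserves $v_0$. So it suffices to prove $v_0(E_\zeta f)\geq v_0(f)$, and we may assume $E_\zeta f\neq0$.

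Put $K_m:=K(\mu_{p^m})$. By Tate \cite[\S3.1, Corollary 2]{Ta}, there are numbers $\delta_m\to0$ such that, for large $m$, the extension $K_{m+1}/K_m$ has degree $p$ and
\[
 v\bigl(\tfrac1p\Tr_{K_{m+1}/K_m}x\bigr)\geq v(x)-\delta_m\qquad\text{for all }x\in K_{m+1}.
\]
If $\xi^{p^m}=\zeta$, then $\xi$ has values in $K_{m+1}$, and its conjugates over $K_m$ are the characters $\xi^{1+jp^m}=\xi\zeta^j$. As $f$ is defined over $K$, we get $f(\xi)\in K_{m+1}$ and
\[
 (E_\zeta f)(\xi)=\tfrac1p\Tr_{K_{m+1}/K_m}f(\xi).
\]
Choose $\xi_m$ as in Lemma \ref{lem:torsion} for the function $E_\zeta f$. Then
\[
 v_0(E_\zeta f)=\lim v\bigl((E_\zeta f)(\xi_m)\bigr)\geq\liminf v(f(\xi_m))\geq v_0(f).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:extension}
Suppose $h>1$, and let $\eps>0$ be arbitrary. If $f\in\cO(X_\eps)$ is bounded near the boundary and defined over a finite extension of $K$, then $f$ extends to an analytic function on $X$.
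\end{theorem}
\begin{proof}
We have to show that the Laurent series of $f$ has no negative terms. So we may enlarge $K$ and shrink $\eps$ until Proposition \ref{prop:psi} applies. Let $\eta\in(1+Z\sO_\Cp[[Z]])\,dZ$ be the invariant differential, and let $\res$ denote the coefficient of $dZ/Z$. For every $g$ which is bounded near the boundary, we have $v(\res(g\eta))\geq v_0(g)$.

On an open annulus, every differential is the sum of an exact one and a multiple of $dZ/Z$. Hence pull-back along a map $Z\mapsto cZ^e(1+u(Z))$ with $|u|<1$ multiplies residues by $e$. Translation by $X[p]$ has this form with $e=1$, and $[p]$ has this form with $e=q$. Since $\eta$ is translation invariant and $[p]^*\eta=p\eta$, we get
\[
 \res(f\eta)=\res\bigl((\psi f\circ[p])\,\eta\bigr)=\frac1p\res\bigl([p]^*(\psi f\cdot\eta)\bigr)=p^{h-1}\res(\psi f\cdot\eta).
\]
We iterate this and apply Proposition \ref{prop:psi}. It follows that $v(\res(f\eta))\geq n(h-1)+v_0(f)$ for all $n$, so $\res(f\eta)=0$.

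The same applies to $[t]f$ for every $t\in T$. The functions $[t]$ span a dense subspace of $\cO(\widehat T)$. They also span a dense subspace of $\cO(X)$, because $X$ is closed in the Stein space $\widehat T$. By continuity, $\res(uf\eta)=0$ for all $u\in\cO(X)$. Taking $u\eta=Z^n\,dZ$ for $n\geq0$ proves the theorem.
\end{proof}

\begin{remark}
For $h=1$ the theorem fails: if $t$ generates $T$, the function $([t]-1)^{-1}$ does not extend.
\end{remark}

\section{Fredholm hypersurfaces over character varieties}

Let $V$ be a reduced rigid space. A \emph{Fredholm series} on $V$ is an analytic function $P=1+\sum_{n\geq1}c_nS^n$ on $V\times\bbA^1$, where $S$ is the coordinate on $\bbA^1$. We write $\cZ(P)$ for its zero locus. The \emph{slope} of a point $(\kappa,s)\in\cZ(P)$ is $-v(s)$. Thus the slopes above $\kappa$ are those of the Newton polygon of $P(\kappa,S)$.

Let $V$ be $X$ or $X_\eps$. We use the following result of Coleman--Mazur \cite[\S1.3]{CM} and Conrad \cite[\S4]{Con}: each irreducible component of $\cZ(P)$, with its reduced structure, is $\cZ(Q)$ for a unique Fredholm series $Q$ on $V$, and $P/Q$ is again a Fredholm series. We call these $Q$ the \emph{irreducible factors} of $P$.

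\begin{definition}
A Fredholm series on $X$ is \emph{integral over $K$} if all $c_n$ are defined over $K$ and bounded by $1$.
\end{definition}

\begin{lemma}\label{lem:factor}
Let $P$ be integral over $K$, and let $Q$ be an irreducible factor of $P|_{X_\eps}$. Then the coefficients of $Q$ are bounded by $1$ and defined over a finite extension of $K$.
\end{lemma}
\begin{proof}
All slopes of $P$ are non-negative. So the same is true for $Q$, which gives the bound. Choose $(\kappa,s)\in\cZ(Q)$. For $\sigma\in G_K$, the space $\cZ(Q^\sigma)$ is an irreducible component of $\cZ(P|_{X_\eps})$ which meets the affinoid $\{r=r(\kappa),\ |S|\leq|s|\}$. Only finitely many components meet this affinoid. Hence the stabilizer of $Q$ in $G_K$ has finite index. It is closed, and therefore open.
\end{proof}

\begin{theorem}\label{thm:irreducible}
Suppose $h>1$, and let $P$ be a Fredholm series on $X$ which is integral over $K$. For every $\eps>0$, restriction to $X_\eps$ is a bijection from the irreducible components of $\cZ(P)$ to those of $\cZ(P|_{X_\eps})$.
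\end{theorem}
\begin{proof}
A Fredholm series on $X$ is determined by its restriction to $X_\eps$. So it suffices to show that an irreducible factor $P_1$ of $P$ stays irreducible on $X_\eps$. Let $Q$ be an irreducible factor of $P_1|_{X_\eps}$, and write $P_1=QR$ on $X_\eps$. By Lemma \ref{lem:factor} and Theorem \ref{thm:extension}, the coefficients of $Q$ extend to $X$. The coefficients of $R$ are polynomials in those of $P_1$ and $Q$, so they extend as well.

The maximum of an analytic function on a closed disc $\{r\geq c\}$ is attained on the circle $\{r=c\}$, which lies in $X_\eps$ for $c<\eps$. Hence the extensions of $Q$ and $R$ are Fredholm series on $X$, and $P_1=QR$ holds on $X$. Since $\cZ(P_1)$ is reduced and irreducible and $Q\neq1$, we get $R=1$.
\end{proof}

\begin{corollary}\label{cor:finite}
In this situation, suppose that an irreducible component $\cZ(Q)$ of $\cZ(P|_{X_\eps})$ is finite over $X_\eps$. Then the corresponding component of $\cZ(P)$ is finite over $X$, and the sum of its slopes above $\kappa\in X$ is independent of $\kappa$.
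\end{corollary}
\begin{proof}
No fiber of $Q$ vanishes identically, so $\cZ(Q)\to X_\eps$ is finite flat, say of degree $n$. Thus $Q$ is a polynomial of degree $n$ whose leading coefficient $b$ has no zero on $X_\eps$. As $b$ extends to $X$, the number $v(b(\kappa))=v_{r(\kappa)}(b)$ does not increase as $r(\kappa)$ decreases. So $1/b$ is bounded near the boundary, and it extends to $X$ by Theorem \ref{thm:extension}. Therefore $b$ is a unit on the disc and has constant valuation. This valuation is the sum of the slopes.
\end{proof}

\section{Locally $L$-analytic automorphic forms}

Let $F$ be a totally real field and $\frp\mid p$ a prime of $F$. Put $L:=F_\frp\subset\Cp$ and $d:=[L:\Qp]$, and fix a uniformizer $\pi$ of $L$. Let $D$ be a totally definite quaternion algebra over $F$ which is split at $\frp$. Let $G$ be the algebraic group $D^\times/F^\times$ over $F$, and identify $G(L)$ with $\PGL_2(L)$.

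We fix a compact open subgroup $\cK=\prod_{w\neq\frp}\cK_w$ of $G(\bbA_f^\frp)$, where $\bbA_f$ denotes the finite adeles of $F$. We assume that $\cK$ is \emph{sufficiently small} in the following sense:
\begin{itemize}
\item if $w\mid p$ and $D$ is split at $w$, then $\cK_w$ fixes a vertex of the Bruhat--Tits tree;
\item for some place $w_0\nmid p$ of residue characteristic $\ell>2[F:\QQ]+1$, the group $\cK_{w_0}$ is pro-$\ell$.
\end{itemize}
The group $G(L)$ acts from the right on the compact space $Y:=G(F)\backslash G(\bbA_f)/\cK$, with discrete stabilizers. A quadratic extension of $F$ contains no root of unity of order $\ell$, so $G(F)$ has no element of order $\ell$. Hence the stabilizers are torsion free, and compact subgroups of $G(L)$ act freely on $Y$. We write
\[
 a(x):=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \bar n(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},
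\]
and we put $A_0:=a(\sO_L^\times)$ and $B_0:=n(\sO_L)A_0$.

\begin{definition}
For a locally $L$-analytic character $\kappa$ of $\sO_L^\times$, an \emph{automorphic form of weight $\kappa$} is a locally $L$-analytic function $\phi\colon Y\to\Cp$ with
\[
 \phi(y\,n(b)a(u))=\kappa(u)\phi(y)\qquad\text{for all }b\in\sO_L,\ u\in\sO_L^\times .
\]
The operator $U$ acts on these forms by $(U\phi)(y):=\sum_{b\in\sO_L/\pi}\phi(y\,n(b)a(\pi))$.
\end{definition}

These are the overconvergent quaternionic forms with trivial central character whose weight varies at one embedding of $F$ and is $2$ at all others. We will also need locally $\Qp$-analytic forms, whose weight may be any continuous character. To treat both cases together, let $\Sigma$ be either $\{\mathrm{id}\}$ or the set of all embeddings $L\to\Cp$. We take $K$ to contain all conjugates of $L$.

Let us recall the construction of $\det(1-SU)$, see also \cite{Bu}. The Iwahori subgroup $I=\bar n(\pi\sO_L)B_0$ has finitely many orbits $y_iI$ on $Y$. A form is the same as a tuple of locally analytic functions $\phi_i(x):=\phi(y_i\bar n(x))$ on $\pi\sO_L$. Write $y_in(b)a(\pi)=y_{j}k$ with $k\in I$ and $j=j(i,b)$. Then
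\[
 y_i\bar n(x)n(b)a(\pi)=y_jk\begin{pmatrix}1-bx&-b^2x/\pi\\ \pi x&1+bx\end{pmatrix}.
\]
The Iwahori decomposition of the right side gives
\begin{equation}\label{eq:U}
 (U\phi)_i(x)=\sum_b\kappa(e_{ib}(x))\,\phi_{j(i,b)}(g_{ib}(x)),\qquad e_{ib}\in\sO_L[[x]]^\times,\quad g_{ib}\in\pi\sO_L[[x]].
\end{equation}

Let $\kappa$ vary in an affinoid. Consider the Banach module of tuples which are given on each ball $x_0+\pi^m\sO_L$ by a restricted power series in the variables $\sigma((x-x_0)/\pi^m)$, $\sigma\in\Sigma$. For large $m$ it is stable under $U$. The operator $U$ is compact on it, because $g_{ib}$ shrinks radii by the factor $|\pi|$. We obtain a Fredholm series $P^\Sigma(\kappa,S):=\det(1-SU)$. Proposition \ref{prop:trace} shows that it does not depend on $m$.

\begin{definition}
For $n\geq1$, let $\Per_n$ be the set of points of $Y/A_0$ fixed by $a(\pi)^n$. For $yA_0\in\Per_n$ there is a unique $\lambda_y=u_y\pi^n$ with $u_y\in\sO_L^\times$ and $y\,a(\lambda_y)=y$. We call $\lambda_y$ a \emph{multiplier of length $n$}. For $\lambda\in\pi^n\sO_L^\times$, let $N(\lambda)$ be the number of points of $\Per_n$ with multiplier $\lambda$.
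\end{definition}

The next proposition is a standard computation of Dwork type.

\begin{proposition}\label{prop:trace}
The sets $\Per_n$ are finite, and
\begin{equation}\label{eq:trace}
 \tr(U^n)=\sum_{yA_0\in\Per_n}\frac{\kappa(u_y)^{-1}}{\prod_{\sigma\in\Sigma}(1-\sigma\lambda_y)} .
\end{equation}
Consequently
\begin{equation}\label{eq:euler}
 P^\Sigma(\kappa,S)=\prod_o\ \prod_{j\in\ZZ_{\geq0}^\Sigma}\Bigl(1-\kappa(u_o)^{-1}\prod_{\sigma\in\Sigma}\sigma(\lambda_o)^{j_\sigma}\,S^{n_o}\Bigr).
\end{equation}
Here $o$ runs through the finite orbits of $a(\pi)$ on $Y/A_0$, the integer $n_o$ is the size of $o$, and $\lambda_o=u_o\pi^{n_o}$ is the multiplier of length $n_o$ of its points.
\end{proposition}
\begin{proof}
Iterating \eqref{eq:U} expresses $U^n$ as a finite sum of operators $\phi_j\mapsto e\cdot(\phi_j\circ g)$. Only the terms which map a component $\phi_i$ to itself contribute to the trace. For such a term, the contraction $g$ has a unique fixed point $x_0$, and only the ball around $x_0$ contributes. There the operator is triangular with respect to the monomials in the $\sigma(x-x_0)$. So its trace is $e(x_0)/\prod_\sigma(1-\sigma g'(x_0))$.

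These terms correspond to the points $yB_0=y_i\bar n(x_0)B_0$ of $Y/B_0$ for which $y$ is fixed by some $n(b)a(\lambda)$ with $b\in\sO_L$ and $\lambda\in\pi^n\sO_L^\times$. This element is determined by $y$, since $B_0$ acts freely. As $1-\lambda$ is a unit, there is exactly one $A_0$-coset in $yB_0$ for which $b=0$. Thus the terms are in bijection with $\Per_n$. The numbers $e(x_0)$ and $g'(x_0)$ can be computed in any chart. For $yA_0\in\Per_n$, the chart $x\mapsto y\bar n(x)$ gives
\[
 \phi(y\,\bar n(x)a(\pi)^n)=\kappa(u_y)^{-1}\phi(y\,\bar n(\lambda_yx)).
\]
This proves \eqref{eq:trace}. Formula \eqref{eq:euler} follows from $\log\det(1-SU)=-\sum_{n\geq1}\tr(U^n)S^n/n$, see \cite{Se}.
\end{proof}

From now on, $T$ and $X$ are as in Example \ref{ex:weight}, and we fix a character $\omega$ of $\mu$. For $u=\zeta t$ with $\zeta\in\mu$ and $t\in T$, replace $\kappa(u)$ in \eqref{eq:euler} by $\omega(\zeta)[t]$. We obtain power series
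\[
 P=\sum_nc_nS^n\quad(\Sigma=\{\mathrm{id}\}),\qquad \widetilde P=\sum_n\widetilde c_nS^n\quad(\Sigma=\text{all embeddings}),
\]
whose coefficients lie in the group ring $\sO_K[T]$. They are the Fredholm series of $U$ on $\omega X$ and on $\omega\widehat T$, which we identify with $X$ and $\widehat T$. In particular, $P$ is integral over $K$. A locally $L$-analytic eigenform is also locally $\Qp$-analytic. So for $\kappa\in X$, every zero of $P(\kappa,S)$ is a zero of $\widetilde P(\kappa,S)$.

\begin{definition}
The space $\cZ:=\cZ(P)\subset X\times\bbA^1$ is the \emph{spectral curve} over the weight disc $\omega X$.
\end{definition}

\section{The Fredholm series modulo $p$}

Let $\varpi$ be a uniformizer of $K$. We show in this section that $P$ is not a polynomial modulo $\varpi$. We begin with the arithmetic of multipliers.

Suppose that $y=G(F)g\cK$ has multiplier $\lambda$. Then there is a unique $\gamma\in G(F)$ with
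\begin{equation}\label{eq:gamma}
 g_\frp^{-1}\gamma g_\frp=a(\lambda)\qquad\text{and}\qquad\gamma g^\frp\cK=g^\frp\cK .
\end{equation}
A lift $\alpha\in D^\times$ of $\gamma$ generates a CM extension $E$ of $F$. For a suitable $F$-embedding $E\subset L$, we have $\lambda=\alpha/\bar\alpha$. Every positive power of $\lambda$ has norm $1$ to $F$ and differs from $\pm1$, so it generates $E$ over $F$.

\begin{lemma}\label{lem:distinct}
Two multipliers whose quotient lies in $\mu$ are equal.
\end{lemma}
\begin{proof}
If $\lambda$ and $\zeta\lambda$ are multipliers with $\zeta\in\mu$, they have a common power. So they generate the same field $E$, and $\zeta\in E$. As $\cK_{w_0}$ is pro-$\ell$, both $\lambda^{\ell^s}$ and $(\zeta\lambda)^{\ell^s}$ tend to $1$ in $E\otimes_FF_{w_0}$. Hence $\zeta$ has $\ell$-power order, which forces $\zeta=1$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $E$ be a CM quadratic extension of $F$ which is split at $\frp$. Assume that $E$ is inert at the other places above $p$ and at the finite places where $D$ ramifies. Then there is a multiplier $\lambda$ with $F(\lambda)\cong E$ such that $v(N(\lambda^{p^s}))$ is bounded for $s\geq0$.
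\end{lemma}
\begin{proof}
Embed $E$ into $D$, and let $H\subset G$ be the torus $E^\times/F^\times$. For each finite place $w$, write $H(F_w)=H_w^0\times\Lambda_w$, where $H^0_w$ is the maximal compact subgroup and $\Lambda_w$ is trivial or infinite cyclic. Let $\mathfrak P\mid\frp$ be a prime of $E$. Let $\alpha$ generate a positive power of $\mathfrak P$, and let $\gamma\in H(F)$ be its class. After replacing $\alpha$ by a power, we may assume that $\gamma\in\cK$, and that $\gamma^{p^s}\to1$ in $G(F_w)$ for all $w\mid p$ with $w\neq\frp$. Then $\lambda:=\alpha/\bar\alpha\in E_{\mathfrak P}=L$ is a multiplier.

We first write $N(\lambda^{p^s})$ as a product of local terms. By the Skolem--Noether theorem, the elements of $G(F)$ which occur in \eqref{eq:gamma} for the multiplier $\lambda^{p^s}$ are conjugate to $\gamma^{p^s}$. The centralizer of this element is $H(F)$. Therefore $N(\lambda^{p^s})=\#\bigl(H(F)\backslash\Omega(s)\bigr)$, where $\Omega(s)$ is the restricted product of the sets
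\begin{align*}
 \Omega_\frp(s)&:=\{g\in G(L)\mid g^{-1}\gamma^{p^s}g=a(\lambda^{p^s})\}/A_0,\\
 \Omega_w(s)&:=\{x\in G(F_w)/\cK_w\mid\gamma^{p^s}x=x\}\qquad(w\neq\frp).
\end{align*}
The group $H(\bbA_f)$ acts on $\Omega(s)$ with compact open stabilizers. Its discrete cocompact subgroups $H(F)$ and $\Lambda:=\bigoplus_w\Lambda_w$ both act freely. An orbit with stabilizer $J$ consists of $\vol(H(F)\backslash H(\bbA_f))/\vol(J)$ orbits of $H(F)$, and of $\vol(\Lambda\backslash H(\bbA_f))/\vol(J)$ orbits of $\Lambda$. Since $\Lambda_\frp$ is transitive on $\Omega_\frp(s)$, we get
\[
 N(\lambda^{p^s})=C\prod_{w\neq\frp}o_w(s),\qquad o_w(s):=\#\bigl(\Lambda_w\backslash\Omega_w(s)\bigr),
\]
with $C\in\QQ_{>0}$ independent of $s$. The left side is finite and non-zero. So for each $s$ the $o_w(s)$ are positive integers, and almost all of them are $1$.

The element $\gamma$ acts on $\Lambda_w\backslash\Omega_w(s)$ with order dividing $p^s$. Its set of fixed points is $\Lambda_w\backslash\Omega_w(0)$, because $\Lambda_w$ is torsion free and acts freely. Hence $o_w(s)\equiv o_w(0)\pmod p$. Outside a finite set of places, $o_w(s)$ is therefore prime to $p$ for all $s$. It remains to bound $v(o_w(s))$ for a fixed $w$.

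If $w\nmid p$, the closure of the group generated by $\gamma^{p^s}$ in $H_w^0$ is independent of $s$ for large $s$, and so is $o_w(s)$. If $D$ is ramified at $w$, the set $G(F_w)/\cK_w$ is finite, so $o_w(s)$ is bounded.

Finally, let $w\mid p$ be a place where $D$ is split, and let $k$ be the size of its residue field. Here $\Lambda_w$ is trivial. The set $G(F_w)/\cK_w$ maps onto the vertices of the tree, with fibers of a constant size $m$. Since $E_w/F_w$ is unramified, $H(F_w)$ fixes a vertex. It acts transitively on the $(k+1)k^{i-1}$ vertices at distance $i\geq1$ from that vertex. Given $R$, for large $s$ the element $\gamma^{p^s}$ fixes everything above the ball of radius $R$. Its other fixed points form $H(F_w)$-orbits whose sizes are divisible by $k^R$. Thus, in $\Zp$,
\[
 \lim_{s\to\infty}o_w(s)=m\Bigl(1+(k+1)\sum_{i\geq0}k^i\Bigr)=\frac{2m}{1-k}\neq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:modp}
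There are infinitely many $n$ with $c_n\notin\varpi\sO_K[T]$.
\end{proposition}
\begin{proof}
Suppose that $c_n\in\varpi\sO_K[T]$ for all $n>n_1$, and put $P_0:=\sum_{n\leq n_1}c_nS^n$. Then $P/P_0\in1+\varpi S\sO_K[T][[S]]$. The numbers $\varpi^i/i$ are bounded. Hence the coefficients of the monomials $[t]S^n$ in $\log P-\log P_0$ lie in a bounded subset of $K$.

For $\lambda=\zeta t\pi^n\in L^\times$ with $\zeta\in\mu$ and $t\in T$, put $M(\lambda):=[t]^{-1}S^n$. This defines a homomorphism with kernel $\mu$. Let $F'\subset L$ be the number field generated by $F$, by $\mu$ and by the multipliers of length at most $n_1$. By \eqref{eq:euler}, every monomial which occurs in $\log P_0$ has the form $M(x)$ with $x\in F'^\times$.

Infinitely many fields $E$ satisfy the conditions of Lemma \ref{lem:count}. Choose one which does not embed into $F'$ over $F$, and let $\lambda$, of length $n$, be the multiplier given by the lemma. No positive power of $\lambda$ lies in $F'$, so $M(\lambda^{p^s})$ does not occur in $\log P_0$. By \eqref{eq:trace} and Lemma \ref{lem:distinct}, its coefficient in $\log P$ is a unit times $N(\lambda^{p^s})/(np^s)$. By Lemma \ref{lem:count}, these numbers are unbounded as $s\to\infty$. This is a contradiction.
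\end{proof}

\section{The spectral curve near the boundary of weight space}

We can now describe $\cZ$ over the annuli $X_\eps$. For $\kappa\in X$, let $\alpha_1(\kappa)\leq\alpha_2(\kappa)\leq\dots$ be the slopes of $P(\kappa,S)$, continued by $\infty$ if there are only finitely many. Let $n_0$ be the largest $n$ for which $c_n$ is a unit in the local ring $\sO_K[[T]]$. For every $\kappa$, exactly $n_0$ slopes are zero, and the others are positive. We call a component \emph{ordinary} if all its slopes are zero.

\begin{theorem}\label{thm:main}
Suppose $L\neq\Qp$, and let $\eps>0$.
\begin{enumerate}
\item Every irreducible component of $\cZ$ remains irreducible over $X_\eps$.
\item Let $\cZ'$ be an irreducible component of $\cZ|_{X_\eps}$ which is finite over $X_\eps$. Then $\cZ'$ extends to a component which is finite over $X$, and the sum of its slopes is constant. If its slopes tend to zero at the boundary, then it is ordinary.
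\end{enumerate}
\end{theorem}
\begin{proof}
The series $P$ is integral over $K$, and $h=d>1$. So Theorem \ref{thm:irreducible} and Corollary \ref{cor:finite} apply. If the slopes of $\cZ'$ tend to zero, their constant sum is zero. They are non-negative, so they all vanish.
\end{proof}

This excludes the halo conjecture even if one asks for no particular rate of decay.

\begin{corollary}
If $L\neq\Qp$, there is no $\eps>0$ for which $\cZ|_{X_\eps}$ is a disjoint union of spaces, finite over $X_\eps$, on each of which the slope tends to zero at the boundary.
\end{corollary}
\begin{proof}
Otherwise all slopes above $X_\eps$ would vanish, by Theorem \ref{thm:main}. Then $c_n$ would vanish on $X_\eps$, and hence on $X$, for all $n>n_0$. The characters of finite order separate the elements of $\sO_K[T]$, so this contradicts Proposition \ref{prop:modp}.
\end{proof}

The individual slopes nevertheless tend to zero at general weights. The next theorem, which holds for every $L$, gives the rate.

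\begin{theorem}\label{thm:slopes}
Let $n>n_0$. There are constants $c,C,\eps>0$, with $c$ independent of $n$, such that for every rational $\rho$ with $0<\rho<\eps$:
\begin{enumerate}
\item $\alpha_n(\kappa)\geq c\,\rho^{1/d}$ for all $\kappa$ on the circle $r(\kappa)=\rho$;
\item $\alpha_n(\kappa)\leq C\,\rho^{1/d}$ for all $\kappa$ on this circle outside finitely many of its residue discs.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\mathfrak m$ be the maximal ideal of $\sO_K[[T]]$. The minimum of $v(\widetilde c_i)$ on the closed polydisc $\{\tau\geq v(\varpi)\}\subset\widehat T$ is $v(\varpi)\ord_{\mathfrak m}(\widetilde c_i)$. Since $\widetilde P$ is a Fredholm series, $\ord_{\mathfrak m}(\widetilde c_i)/i\to\infty$. Let $i_0$ be the largest index for which $\widetilde c_i$ is a unit. Then there is a $c'>0$ with $\ord_{\mathfrak m}(\widetilde c_i)\geq c'(i-i_0)$ for all $i>i_0$. For $\tau(\kappa)\leq v(\varpi)$ we obtain
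\[
 v(\widetilde c_i(\kappa))\geq c'(i-i_0)\,\tau(\kappa).
\]
So every positive slope of $\widetilde P(\kappa,S)$ is at least $c'\tau(\kappa)$. The same then holds for $P(\kappa,S)$, and Lemma \ref{lem:radii} gives (1).

(2) By Proposition \ref{prop:modp} there is an $i\geq n$ with $c_i\notin\varpi\sO_K[T]$. All slopes are non-negative, so $\alpha_n(\kappa)\leq v(c_i(\kappa))$. By \eqref{eq:value}, we have $v(c_i(\kappa))=v_\rho(c_i)$ outside finitely many residue discs of the circle. It remains to bound $v_\rho(c_i)$.

Choose a surjection $l\colon T\to\Zp$ which is injective on the finite support of $c_i$. The image of $c_i$ in $\sO_K[[\Zp]]$ is non-zero modulo $\varpi$. Let $e$ be its Weierstrass degree. For a root of unity $\zeta_m$ of order $p^m$, define $\xi_m\in X$ by $\xi_m(t):=\zeta_m^{l(t)}$. For large $m$,
\[
 \tau(\xi_m)=v(\zeta_m-1)=\frac1{p^{m-1}(p-1)}\qquad\text{and}\qquad v(c_i(\xi_m))=e\,\tau(\xi_m).
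\]
Given a small $\rho$, let $m$ be maximal with $r(\xi_m)\geq\rho$. Then $r(\xi_{m+1})<\rho$. The maximum principle and Lemma \ref{lem:radii} give
\[
 v_\rho(c_i)\leq v(c_i(\xi_m))=e\,p\,\tau(\xi_{m+1})\leq C\rho^{1/d}.\qedhere
\]
\end{proof}

\begin{remark}
For $d=1$, Theorem \ref{thm:slopes} gives the linear order of magnitude known from \cite{LWX,JN}. For $d>1$, the quotient of the smallest positive slope by $v(Z(\kappa))$ tends to infinity at the boundary.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} uses nothing about $P$ except that it is integral over $K$. It therefore holds for every compact operator in a locally $L$-analytic one-parameter family whose Fredholm series has this property. We do not prove that all non-ordinary components of $\cZ$ have infinite degree over weight space, nor that the upper bound in Theorem \ref{thm:slopes} holds at every weight.
\end{remark}

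\end{document}
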